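\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OCat}{\mathcal{O}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\bs}{\underline{s}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\Sch}{\mathsf{S}}
\newcommand{\RD}{\mathrm{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\operatorname{id}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
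\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{A short proof of the Varagnolo-Vasserot conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Varagnolo and Vasserot conjectured that the category $\OCat$ of a cyclotomic rational Cherednik algebra is equivalent to a truncated affine parabolic category $\OCat$. This was proved by Losev and by Rouquier, Shan, Varagnolo and Vasserot. We give a short direct proof. The equivalence is an explicit functor of invariants. Its exactness follows from a comparison of the Jantzen sum formulas for the two categories, and this comparison amounts to the Murnaghan-Nakayama rule.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A rational Cherednik algebra, \cite{EG}, is attached to a complex reflection group $W$ and a choice of parameters. Its category $\OCat$, \cite{GGOR}, is a highest weight category with standard objects labeled by the irreducible representations of $W$. For $W=G(\ell,1,n)$, Rouquier predicted in \cite{R} that the decomposition numbers are values of parabolic Kazhdan-Lusztig polynomials. Varagnolo and Vasserot, \cite{VV}, proposed an explanation: the category should be equivalent to the polynomial part of a parabolic category $\OCat$ for $\hat{\gl}_m$ at a negative level, where the decomposition numbers are known.

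Losev, \cite{L}, proved this when the block sizes $s_1,\ldots,s_\ell$ of the parabolic subalgebra are large compared to $n$. Rouquier, Shan, Varagnolo and Vasserot, \cite{RSVV}, proved it when all $s_a\geqslant n$. Both proofs are indirect. The two categories are mapped to modules over a cyclotomic Hecke algebra, one by the KZ functor and the other by means of the Kazhdan-Lusztig tensor product. These quotients are then enlarged, and their faithfulness is studied at the codimension one points of a two-parameter deformation. For this \cite{L} uses categorical Kac-Moody actions and crystals, while \cite{RSVV} uses Fiebig's equivalences, higher level Schur-Weyl duality and the Kazhdan-Lusztig category. Webster, \cite{W}, gave a further proof of Rouquier's conjecture that does not involve the affine category.

Here we prove the Varagnolo-Vasserot conjecture for all $s_a\geqslant n$, together with its deformed version, using none of these tools. The result is Theorem \ref{Thm:main}. Apart from the highest weight structures that are needed to state it, the proof relies on the PBW theorem, the Sugawara operator and classical facts on characters of general linear groups.

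\subsection{Ideas of proof}
Let $V=\C^m$ and let $\q\subset\hat{\gl}_m$ be the parabolic subalgebra. To a module $M$ we assign the space $\Phi(M)$ of continuous $\q$-linear maps $V[y]^{\otimes n}\rightarrow M$. The Cherednik algebra acts on this space, and Frobenius reciprocity shows that $\Phi$ preserves costandard modules. The real issue is the exactness of $\Phi$.

We let the level vary in a one-parameter family. The canonical map from a standard module to the costandard one then becomes injective. Write $Q^1(\lambda)$ for its cokernel on the affine side and $Q^2(\lambda)$ for its cokernel on the Cherednik side. An elementary evaluation argument shows that $\Phi$ preserves the deformed standard modules. So we get an embedding
$$Q^2(\lambda)\hookrightarrow\Phi(Q^1(\lambda)),$$
whose cokernel is the first derived functor of $\Phi$ on the deformed standard module.

Now $Q^1(\lambda)$ is built from simple modules with smaller labels, and on these $\Phi$ is exact by induction. Hence the sizes of both sides of the embedding are given by Jantzen sum formulas. We derive the two formulas by one argument, and find that their coefficients are the matrix entries of the same operator on symmetric functions. So the embedding is an isomorphism, and the induction continues.

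\begin{Rem}
Let us say what is borrowed. Up to duality and normalization, $\Phi$ is the functor of coinvariants introduced by Suzuki, \cite{Su}, for $\ell=1$, following \cite{AST}, and by Varagnolo and Vasserot for all $\ell$. Proposition \ref{Prop:action} and Lemma \ref{Lem:std}(1) are dual forms of results of \cite{VV}; we include proofs because we need them in families. It is also shown in \cite{VV} that this functor is an equivalence for $\ell=1$, via the Kazhdan-Lusztig equivalence with quantum groups. The use of deformations in this problem goes back to \cite{R}. Our derivation of the sum formulas follows the method of Shapovalov, Jantzen and Kac-Kazhdan, \cite{Sh,J,KK}. On the Cherednik side, finer information on the contravariant form is in \cite{DG}. Yvonne, \cite{Y}, compared a sum formula with canonical bases as evidence for a multiplicity conjecture. The derived category argument in Section \ref{SS_undeformed} is standard; a criterion of this kind is applied to the Arakawa-Suzuki functor in \cite{F}. What we believe to be new is the deduction of exactness from Lemmas \ref{Lem:std}(2) and \ref{Lem:MN}.
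\end{Rem}

\subsection{Structure of the paper}
Section \ref{S_cat} recalls the two categories and states the theorem. In Section \ref{S_functor} we construct $\Phi$. In Section \ref{S_sum} we prove and compare the sum formulas. Section \ref{S_proof} proves the theorem. Its last subsection, which is not needed for the conjecture itself, derives the compatibility with quotient functors that is part of the statement in \cite{L}.

\section{The two categories}\label{S_cat}
\subsection{Parameters and labels}\label{SS_param}
Fix positive integers $n,\ell,e$ and integers $\bs=(s_1,\ldots,s_\ell)$ with $s_a\geqslant n$ for all $a$. Put $m=s_1+\ldots+s_\ell$. Indices of components are read modulo $\ell$; when such an index is used as a number, it is taken in $\{1,\ldots,\ell\}$.

Let $\Lambda$ be the set of tuples $\lambda=(\lambda^{(1)},\ldots,\lambda^{(\ell)})$, where $\lambda^{(a)}$ is a non-increasing sequence of $s_a$ integers. It contains the set $\Par_\ell(n)$ of $\ell$-multipartitions of $n$.

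We work over a commutative $\C$-algebra $R$ with chosen elements $t,u_1,\ldots,u_\ell$. Set
$$\theta_a=t+u_{a+1}-u_a,\qquad
c(\lambda)=\sum_{a,i}\lambda^{(a)}_i\Bigl(u_a-i+\frac{\lambda^{(a)}_i+1}{2}\Bigr).$$
For a multipartition, $c(\lambda)$ is the sum of $j-i+u_a$ over its boxes, where a box lies in row $i$ and column $j$ of $\lambda^{(a)}$. Note that $c(\lambda)$ does not involve $t$.

The {\it undeformed case} is
\begin{equation}\label{eq:undeformed}
R=\C,\qquad t=t_0:=e/\ell,\qquad u_a=s_a-at_0.
\end{equation}
In this case we drop the subscript $R$. By a {\it formal deformation} we mean that $R$ is a ring of formal power series in finitely many (possibly zero) variables, with maximal ideal $\m$, and that $t,u_a$ are congruent modulo $\m$ to the values (\ref{eq:undeformed}).

\subsection{Cherednik category $\OCat$}
Let $\Gamma$ be the group of $\ell$th roots of unity. The group $W=\mathfrak{S}_n\ltimes\Gamma^n$ acts on $\h=\C^n$. Let $y_1,\ldots,y_n$ be the standard basis of $\h$ and $x_1,\ldots,x_n$ the dual basis. For $\zeta\in\Gamma$, let $\zeta_i\in W$ multiply $y_i$ by $\zeta$, and let $\sigma_{ij}^\zeta=\zeta_i^{-1}(i\,j)\zeta_i$ be the reflection sending $y_i$ to $\zeta y_j$. Put $\mathbf{1}_{i,a}=\frac{1}{\ell}\sum_\zeta\zeta^a\zeta_i$.

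The Cherednik algebra $H_R$ is the quotient of $R\otimes T(\h\oplus\h^*)\rtimes W$ by the relations $[x_i,x_j]=[y_i,y_j]=0$ and
\begin{equation}\label{eq:H}
[y_i,x_i]=\sum_a\theta_a\mathbf{1}_{i,a}-\frac{1}{\ell}\sum_{j\neq i}\sum_\zeta\sigma_{ij}^\zeta,\qquad
[y_i,x_j]=\frac{1}{\ell}\sum_\zeta\zeta\sigma^\zeta_{ij}\quad(i\neq j).
\end{equation}
By the PBW theorem of \cite{EG}, $H_R=R[x]\otimes\C W\otimes\C[y]$. We let $\OCat^2_R$ be the category of $H_R$-modules that are finitely generated over $R[x]$ and on which $\h$ acts locally nilpotently.

For $\lambda\in\Par_\ell(n)$, let $E^2(\lambda)$ be the irreducible $W$-module induced from the product of the Specht modules for the $\lambda^{(a)}$, where the copies of $\Gamma$ in the $a$th factor act by $\zeta\mapsto\zeta^{-a}$. The Euler element
$$\eu=\sum_i x_iy_i-\frac{1}{\ell}\sum_{i<j}\sum_\zeta\sigma^\zeta_{ij}-\sum_{i,a}u_a\mathbf{1}_{i,a}$$
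commutes with $W$ and satisfies $[\eu,x_i]=tx_i$, $[\eu,y_i]=-ty_i$. On a copy of $E^2(\lambda)$ killed by $\h$ it acts by $-c(\lambda)$.

\subsection{Truncated affine parabolic category $\OCat$}
Let $V=V_1\oplus\ldots\oplus V_\ell$ with $\dim V_a=s_a$, and set $\g=\gl(V)$, $K=\prod_a\operatorname{GL}(V_a)$. Let $\p\subset\g$ be the block upper triangular subalgebra. The irreducible rational $K$-modules are the modules $E^1(\lambda)$ with highest weights $\lambda\in\Lambda$. Let $A_R$ be the enveloping algebra of $\hat{\g}$ at the shifted level $-\ell t$. It is generated over $R$ by the elements $Xz^r$, for $X\in\g$ and $r\in\Z$, with
$$[Xz^r,Yz^{r'}]=[X,Y]z^{r+r'}+r\delta_{r+r',0}\bigl(-(\ell t+m)\tr(XY)+\tr X\tr Y\bigr).$$
The term $\tr X\tr Y$ is a convenient normalization, also used in \cite{P}. For a formal deformation it can be removed by rescaling the elements $\id_V z^r$, $r>0$, so it does not affect the categories below.

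We use the grading adapted to $\p$. For $k\in\Z$ put $\g_k=\bigoplus_a\Hom(V_{a+k},V_a)$. For $X\in\Hom(V_b,V_a)$ and $k=b-a+\ell r$ set
$$X[k]=Xz^r-\delta_{k,0}\,\chi_a\tr X,\qquad\text{where }\chi_a=u_a+at-(s_a+\ldots+s_\ell),$$
and extend linearly to $X\in\g_k$. Substituting, we find that $[X[k],Y[k']]=[X,Y][k+k']$ if $k+k'\neq0$. For $k\geqslant0$, $X\in\Hom(V_{a+k},V_a)$ and $Y\in\g_{-k}$ we find
\begin{equation}\label{eq:A}
[X[k],Y[-k]]=[X,Y][0]-\sum_{p=a}^{a+k-1}(\theta_p+s_p)\tr(XY)+\frac{k}{\ell}\tr X\tr Y.
\end{equation}

Set $\n^{\pm}=\bigoplus_{k>0}\g_{\pm k}[\pm k]$ and $\q=\g_0[0]\oplus\n^+\cong\p\oplus z\g[z]$. A $\q$-module is {\it smooth} if the action of $\g_0[0]$ integrates to $K$ and every vector is killed by all homogeneous components of $U(\n^+)$ but finitely many. Let $\Delta^1_R(\lambda)$ be the $A_R$-module induced from the $\q$-module $E^1(\lambda)\otimes R$. With $\rho=(m,\ldots,1)$, its $\rho$-shifted highest weight has entries $\lambda^{(a)}_i-i+1+u_a+at$. In the undeformed case this weight is
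\begin{equation}\label{eq:alpha}
\alpha_\lambda=(\lambda^{(a)}_i+s_a-i+1)_{a,i}\in\Z^m.
\end{equation}
We let $\OCat^1_R$ be the Serre subcategory of the category of smooth $A_R$-modules generated by the $\Delta^1_R(\lambda)$ with $\lambda\in\Par_\ell(n)$. This is the truncated category of Varagnolo and Vasserot, denoted by $\OCat^{\p}_{-e,R}(n)$ in \cite{L}.

The Sugawara operator $S=\frac12\sum_{i,j}E_{ij}E_{ji}+\sum_{r>0}\sum_{i,j}(E_{ij}z^{-r})(E_{ji}z^r)$ acts on smooth modules and satisfies $[S,Xz^r]=\ell tr\,Xz^r$, see \cite[Section 12.8]{Kac}. On a highest weight vector of $\rho$-shifted weight $\alpha$ it acts by $\frac12\sum_i(\alpha_i-\frac{m+1}{2})^2$ plus a constant. So, for a suitable $\gamma\in R$, the operator
$$\eu=-S+\sum_a\Bigl(at-\frac m2\Bigr)\id_{V_a}[0]+\gamma$$
satisfies $[\eu,X[k]]=-ktX[k]$ and acts by $-c(\lambda)$ on any copy of $E^1(\lambda)$ killed by $\n^+$, for all $\lambda\in\Lambda$.

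\subsection{Standard and costandard modules}
We now treat the two sides together, omitting the superscripts $1,2$ from statements that apply to both. On the affine side put $G=K$ and give $X[k]$ degree $-k$. On the Cherednik side put $G=W$, and let $\n^-=\h^*$ and $\n^+=\h$ be abelian Lie algebras in degrees $1$ and $-1$. In both cases $\n^+$ and $\n^-$ are dual graded $G$-modules. We have the induced and coinduced modules
$$\Delta_R(\lambda)=U(\n^-)\otimes E(\lambda)\otimes R,\qquad
\nabla_R(\lambda)=\bigoplus_{d\geqslant0}\Hom\bigl(U(\n^+)_{-d},E(\lambda)\otimes R\bigr).$$
They are graded, with $E(\lambda)\otimes R$ in degree $0$, and $\eu$ acts in degree $d$ by $dt-c(\lambda)$. There is a unique graded homomorphism
$$\beta:\Delta_R(\lambda)\rightarrow\nabla_R(\lambda)$$
that is the identity in degree $0$.

We use the following standard facts. The category $\OCat$ is a highest weight category with labeling set $\Par_\ell(n)$, standard objects $\Delta(\lambda)$ and costandard objects $\nabla(\lambda)$. The simple object $L(\lambda)$ is the image of $\beta$. For a formal deformation, $\OCat_R$ is a highest weight category over $R$ in the sense of \cite[Section 4.1]{R}, with standard objects $\Delta_R(\lambda)$ and with specialization $\OCat$. See \cite{GGOR} and \cite[Section 5]{R} for $\OCat^2$, and \cite{VV}, \cite[Section 5]{RSVV} for $\OCat^1$.

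The action of $\eu$ shows that submodules of $\Delta(\lambda)$ and $\nabla(\lambda)$ are graded. It also shows that every composition factor, apart from one copy of $L(\lambda)$, is some $L(\mu)$ starting in a degree $N\geqslant1$ with
\begin{equation}\label{eq:link}
Nt_0=c(\lambda)-c(\mu).
\end{equation}
In particular $c(\mu)<c(\lambda)$.

\subsection{Main result}
\begin{Thm}\label{Thm:main}
Suppose that $s_a\geqslant n$ for all $a$. For every formal deformation $R$, and in particular for $R=\C$, there is an $R$-linear equivalence $\Phi:\OCat^1_R\xrightarrow{\sim}\OCat^2_R$ such that $\Phi(\Delta^1_R(\lambda))\cong\Delta^2_R(\lambda)$ for all $\lambda\in\Par_\ell(n)$.
\end{Thm}

\begin{Rem}
Let us match the notation with \cite{L}. After the $y_i$ are divided by $t$, the algebra $H_R$ becomes the Cherednik algebra with $\kappa=-1/(\ell t)$ and multicharge $(u_a+at)_a$. So (\ref{eq:undeformed}) gives $\kappa=-1/e$ and the multicharge $\bs$, and the deformations in \cite{L} are among ours. A box contributes $-\frac{\ell}{e}(j-i+s_a)+a$ to $-c(\lambda)/t_0$, whereas \cite{L} has $-a$ in place of $+a$. Thus the components of $\lambda$ and $\bs$ are listed there in the opposite order, which amounts to numbering the blocks of $\p$ from the other end. Finally, for $\ell=1$ one may replace $\C^n$ by $\C^{n-1}$. This removes a Weyl algebra factor from $H_R$ and does not change $\OCat^2_R$.
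\end{Rem}

\section{The functor $\Phi$}\label{S_functor}
In this section $R$ and the parameters are arbitrary. We define $\Phi$ and study it on standard and costandard modules.

\subsection{Dunkl operators}
Let $\T=V[y]^{\otimes n}=V^{\otimes n}[y_1,\ldots,y_n]$, and let $\T_j$ be the part of degree $j$ in the $y$'s. We write $X^{(i)}$ for $X\in\g$ acting in the $i$th factor. The algebra $\q$ acts on $\T$ by $X[k]\mapsto\sum_iX^{(i)}y_i^k$. The group $W$ acts on $V^{\otimes n}$ by permutations, with $\zeta_i$ acting as $\zeta^a$ on the summand $V_a$ of the $i$th factor. The diagonal action of $W$ on $\T$ commutes with $\q$. Schur-Weyl duality for the groups $\operatorname{GL}(V_a)$ gives
\begin{equation}\label{eq:SW}
V^{\otimes n}=\bigoplus_{\lambda\in\Par_\ell(n)}E^1(\lambda)\otimes E^2(\lambda)^*.
\end{equation}

The symbol $\sum_{\xi\in\g_k}$ denotes a sum over a basis of $\g_k$, and $\xi^*\in\g_{-k}$ is the dual basis for the trace form. The invariance of this form gives, for $X\in\g_r$,
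\begin{equation}\label{eq:inv}
\sum_{\xi\in\g_k}[X,\xi]\otimes\xi^*+\sum_{\xi\in\g_{k+r}}\xi\otimes[X,\xi^*]=0.
\end{equation}
For $i\neq j$ put $\Omega^{ij}_k=\sum_{\xi\in\g_k}\xi^{(i)}\xi^{*(j)}$. This operator swaps the $i$th and $j$th factors if they lie in $V_a$ and $V_{a-k}$ for some $a$, and is zero on the other summands. Hence $\sigma^\zeta_{ij}$ acts on $V^{\otimes n}$ as $\bar\sigma^\zeta_{ij}=\sum_{k\in\Z/\ell\Z}\zeta^k\Omega_k^{ij}$. Consider the $\operatorname{End}(V^{\otimes n})$-valued rational function
$$\rr_{ij}=\frac1\ell\sum_\zeta\frac{\bar\sigma^\zeta_{ij}}{\zeta y_j-y_i}=\sum_{k\geqslant1}\Omega^{ij}_k\,y_i^{k-1}y_j^{-k}.$$
The first expression gives $y_i\rr_{ij}+y_j\rr_{ji}=-\Omega_0^{ij}$. The second, combined with (\ref{eq:inv}), gives
\begin{equation}\label{eq:r}
[X[r],\rr_{ij}]=\sum_{k=1}^r[X^{(j)},\Omega^{ij}_k]\,y_i^{k-1}y_j^{r-k}\qquad(X\in\g_r,\ r\geqslant0).
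\end{equation}

Make $V^{\otimes n}\otimes R$ a right $R[x]\rtimes W$-module by $vw=w^{-1}v$ and $vx_i=0$, and induce it to $H_R$. By the PBW theorem we get a right $H_R$-module structure on $\T\otimes R$, where $y_i$ acts by multiplication and $w$ acts by $w^{-1}$. The element $x_i$ acts by the Dunkl operator
\begin{equation}\label{eq:D}
D_i=\partial_i+\sum_{j\neq i}\Bigl(\rr_{ij}-\frac1\ell\sum_\zeta\frac{1}{\zeta y_j-y_i}\sigma^\zeta_{ij}\Bigr).
\end{equation}
Here $\partial_i$ acts in the $i$th factor $V[y]$ by $vy^p\mapsto(\theta_a+\ldots+\theta_{a+p-1})vy^{p-1}$ for $v\in V_a$. Indeed, the right hand side of (\ref{eq:D}) kills $V^{\otimes n}$, and its commutators with the $y_j$ are those prescribed by (\ref{eq:H}).

\subsection{Action of the Cherednik algebra}
For an $A_R$-module $M$, let $\tilde\Phi(M)$ be the space of linear maps $\phi:\T\rightarrow M$ that vanish on $\T_j$ for $j\gg0$. We extend them $R$-linearly to $\T\otimes R$. Define
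$$\Phi(M)=\{\phi\in\tilde\Phi(M)\mid\phi\text{ is $\q$-linear}\}.$$
This is a left exact functor, and as a vector space $\Phi(M)$ depends only on the $\q$-module $M$. For $X\in\g_k$, $k\geqslant1$, write $X_{i,k}=X^{(i)}y_i^{k-1}$, and put
$$J_i\phi=\sum_{k\geqslant1}\sum_{\xi\in\g_k}\xi^*[-k]\circ\phi\circ\xi_{i,k}.$$
The sum is finite and $J_i\phi\in\tilde\Phi(M)$.

\begin{Prop}\label{Prop:action}
The formulas
$$w\phi=\phi\circ w^{-1},\qquad y_i\phi=\phi\circ y_i,\qquad x_i\phi=\phi\circ D_i-J_i\phi$$
define an action of $H_R$ on $\tilde\Phi(M)$, and $\Phi(M)$ is a submodule.
\end{Prop}
\begin{proof}
{\it Step 1}. Without the terms $J_i$ this is the action coming from the right module $\T\otimes R$. The $J_i$ commute with the $y_j$, and $W$ transforms the $X_{i,k}$, and hence the $J_i$, in the same way as the $x_i$. So the only relation to check is $[x_i,x_j]=0$. We have
$$[x_i,x_j]\phi=\sum_{k\geqslant1}\sum_{\xi\in\g_k}\xi^*[-k]\circ\phi\circ C_k(\xi),$$
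where, for $X\in\g_k$,
$$C_k(X)=\sum_{p=1}^{k-1}[X^{(j)},\Omega^{ij}_p]\,y_i^{p-1}y_j^{k-p-1}-\bigl([X_{j,k},D_i]-[X_{i,k},D_j]\bigr).$$
The first sum here is the contribution of $[J_i,J_j]$. In the two commutators only the terms of (\ref{eq:D}) involving both $i$ and $j$ survive. The reflection $\sigma_{ij}^\zeta=\sigma_{ji}^{\zeta^{-1}}$ contributes a multiple of $[X_{j,k}+\zeta X_{i,k},\sigma_{ij}^\zeta]$, which is zero. What remains is $[X_{j,k},\rr_{ij}]-[X_{i,k},\rr_{ji}]$. After multiplication by $y_j$ it becomes
$$[X[k],\rr_{ij}]+[X^{(i)},\Omega_0^{ij}]\,y_i^{k-1}=\sum_{p=1}^{k-1}[X^{(j)},\Omega^{ij}_p]\,y_i^{p-1}y_j^{k-p},$$
by (\ref{eq:r}) and (\ref{eq:inv}). So $C_k(X)=0$.

{\it Step 2}. Clearly $W$ and the $y_i$ preserve $\Phi(M)$. Let $\phi\in\Phi(M)$ and $X\in\Hom(V_{a+r},V_a)$ with $r\geqslant0$. To see that $x_i\phi$ commutes with $X[r]$ we must prove that
\begin{equation}\label{eq:defect}
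X[r]\circ J_i\phi-J_i\phi\circ X[r]=\phi\circ[X[r],D_i].
\end{equation}
The left hand side equals
$$\sum_{k\geqslant1}\sum_{\xi\in\g_k}\Bigl([X[r],\xi^*[-k]]\circ\phi\circ\xi_{i,k}+\xi^*[-k]\circ\phi\circ[X,\xi]_{i,k+r}\Bigr).$$
By (\ref{eq:inv}), the first terms with $k>r$ cancel all the second terms. For $k\leqslant r$ the element $[X,\xi^*][r-k]$ lies in $\q$ and can be moved through $\phi$. Using (\ref{eq:A}) we obtain $\phi\circ B$, where
\begin{align*}
B={}&\sum_{k=1}^r\sum_{\xi\in\g_k}\sum_{j=1}^n[X,\xi^*]^{(j)}\xi^{(i)}y_i^{k-1}y_j^{r-k}\\
&-\Bigl(\sum_{p=a}^{a+r-1}(\theta_p+s_p)X-\frac r\ell\tr(X)\id_V\Bigr)^{(i)}y_i^{r-1}.
\end{align*}
By (\ref{eq:r}), the terms with $j\neq i$ add up to $\sum_{j\neq i}[X[r],\rr_{ij}]$. For the terms with $j=i$, note that on $V_b$ the operator $\sum_{\xi\in\g_k}\xi^*\xi$ is the scalar $s_{b-k}$, and $\sum_{\xi\in\g_k}\xi^*X\xi$ is the trace of the diagonal block of $X$ on $V_{b-k}$. Therefore
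$$\sum_{k=1}^r\sum_{\xi\in\g_k}[X,\xi^*]\xi=(s_a+\ldots+s_{a+r-1})X-\frac r\ell\tr(X)\id_V.$$
So the rest of $B$ is $-(\theta_a+\ldots+\theta_{a+r-1})X^{(i)}y_i^{r-1}=[X[r],\partial_i]$. Since $X[r]$ commutes with $W$ and with functions of $y$, we get $B=[X[r],D_i]$. This is (\ref{eq:defect}).
\end{proof}

\subsection{Standard and costandard modules}
If $M$ is graded, then so is the $H_R$-module $\Phi(M)$: a map has degree $d$ if it sends each $\T_j$ to $M_{d-j}$. Let $\lambda\in\Par_\ell(n)$. The modules $\Phi(\Delta^1_R(\lambda))$ and $\Phi(\nabla^1_R(\lambda))$ vanish in negative degrees, and by (\ref{eq:SW}) their degree $0$ component is $E^2(\lambda)\otimes R$. So we have canonical graded homomorphisms
$$\iota:\Delta^2_R(\lambda)\rightarrow\Phi(\Delta^1_R(\lambda)),\qquad\Phi(\nabla^1_R(\lambda))\rightarrow\nabla^2_R(\lambda).$$

\begin{Lem}\label{Lem:std}
\begin{enumerate}
\item The second homomorphism is an isomorphism. Under this identification, $\Phi(\beta^1)\circ\iota=\beta^2$.
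\item For $R=\C$, the homomorphism $\iota$ is injective.
\end{enumerate}
\end{Lem}
\begin{proof}
As a $\q$-module, $\nabla^1_R(\lambda)$ is coinduced from $\g_0[0]$. Hence
$$\Phi(\nabla^1_R(\lambda))_d=\Hom_K(\T_d,E^1(\lambda)\otimes R)=\Hom(\C[y]_d,E^2(\lambda)\otimes R),$$
compatibly with the action of the $y_i$. This gives the isomorphism in (1). The equality holds because both sides are the identity in degree $0$.

Let us prove (2). An element $\eta\in\g_1$ defines a character of $\n^-$ that sends $Y[-1]$ to $\tr(\eta Y)$ and vanishes in degrees greater than $1$. This character gives a map $\Delta^1(\lambda)=U(\n^-)\otimes E^1(\lambda)\rightarrow E^1(\lambda)$. For $\phi\in\Phi(\Delta^1(\lambda))$, let $\phi_\eta:V^{\otimes n}\rightarrow E^1(\lambda)$ be the composition of $\phi|_{V^{\otimes n}}$ with this map. Since $D_i$ kills $V^{\otimes n}$, we have
$$(x_i\phi)_\eta=-\phi_\eta\circ\eta^{(i)}.$$

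As $s_a\geqslant n$, we can choose $v_1,\ldots,v_n\in V$ whose components in each $V_a$ are linearly independent. For every $b\in\C^n$ there is $\eta\in\g_1$ with $\eta v_i=-b_iv_i$ for all $i$. Put $v=v_1\otimes\ldots\otimes v_n$. Suppose that $\iota$ kills $\sum_\nu x^\nu\otimes\phi_\nu$, where the $x^\nu$ are distinct monomials and $\phi_\nu\in E^2(\lambda)=\Hom_K(V^{\otimes n},E^1(\lambda))$. Then $\sum_\nu b^\nu\phi_\nu(v)=0$ for all $b$, so $\phi_\nu(v)=0$ for all $\nu$. The $K$-orbit of $(v_1,\ldots,v_n)$ is dense in $V^n$, so $v$ generates the $K$-module $V^{\otimes n}$. Hence all $\phi_\nu$ are zero.
\end{proof}

\section{Sum formulas}\label{S_sum}
In this section $R=\C[t]$, where $t$ is a variable, and the $u_a$ keep the values $s_a-at_0$. In particular, the $c(\lambda)$ are numbers.

\subsection{A formula for both categories}
For a graded $G$-module $M$ with finite dimensional components, put $\ch M=\sum_d[M_d]q^d$, where $[M_d]$ is the character of $M_d$. We have
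$$\ch\Delta(\mu)=\ch\nabla(\mu)=[E(\mu)]\ch\Sym(\n^-).$$
The last factor is an invertible power series. So any character that is bounded below has a unique expansion in the series $q^N\ch\Delta(\mu)$. Define virtual characters $\psi_N$ of $G$ by
$$\sum_{N\geqslant1}\psi_N(g)q^N=\sum_{r\geqslant1}(\ch\n^-)(g^r,q^r),$$
and let $j_N(\lambda,\mu)$ be the multiplicity of $E(\mu)$ in $\psi_N\cdot[E(\lambda)]$.

\begin{Prop}\label{Prop:sum}
The map $\beta:\Delta_{\C[t]}(\lambda)\rightarrow\nabla_{\C[t]}(\lambda)$ is injective, and its cokernel is finite dimensional in each degree. Let $Q(\lambda)$ be the generalized eigenspace of $t$ in the cokernel for the eigenvalue $t_0$. Then
$$\ch Q(\lambda)=\sum j_N(\lambda,\mu)\,q^N\ch\Delta(\mu),$$
where the sum is over all pairs $(N,\mu)$ with $N\geqslant1$ that satisfy \textup{(\ref{eq:link})}.
\end{Prop}
\begin{proof}
{\it Step 1}. We compute the character of the whole cokernel $C$. Identify $U(\n^\pm)$ with $\Sym(\n^\pm)$ by symmetrization. Then $\beta$ is a matrix of $G$-equivariant blocks
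$$\beta_{pp'}:\Sym^{p'}(\n^-)\otimes E(\lambda)\rightarrow\Sym^p(\n^+)^*\otimes E(\lambda)$$
depending polynomially on $t$. Put $\varepsilon=t^{-1/2}$ and multiply all generators from $\n^+$ and $\n^-$ by $\varepsilon$. This replaces $\beta_{pp'}$ with $\varepsilon^{p+p'}\beta_{pp'}$. By (\ref{eq:H}) and (\ref{eq:A}), the relations among the new generators are polynomial in $\varepsilon$. At $\varepsilon=0$ both $\n^+$ and $\n^-$ become abelian, and the commutator between them becomes a nondegenerate scalar pairing. This pairing is $\delta_{ij}$ on $y_i,x_j$, and $-k\delta_{kk'}\tr(XY)$ on $X[k],Y[-k']$. So the rescaled matrix is polynomial in $\varepsilon$, and at $\varepsilon=0$ it is the Fock pairing, which is nondegenerate.

Consider the multiplicity spaces of $E(\mu)$ in degree $d$. It follows that the determinant of $\beta$ on them is a nonzero polynomial in $t$ of degree
$$\sum_pp\,[\Sym^p(\n^-)_d\otimes E(\lambda):E(\mu)].$$
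This degree is the multiplicity of $E(\mu)$ in $C_d$. By Newton's identity relating complete symmetric functions and power sums,
\begin{equation}\label{eq:total}
\ch C=[E(\lambda)]\sum_pp\ch\Sym^p(\n^-)=\sum_{N\geqslant1}\sum_\mu j_N(\lambda,\mu)\,q^N\ch\Delta(\mu).
\end{equation}

{\it Step 2}. For $\tau\in\C$, let $C^\tau\subset C$ be the generalized $\tau$-eigenspace of $t$. We claim that the expansion of $\ch C^\tau$ involves only pairs $(N,\mu)$ with $N\tau=c(\lambda)-c(\mu)$.

Pass to the associated graded module for the $(t-\tau)$-adic filtration. We get a graded module $M$ over the algebra specialized at $t=\tau$. It is bounded below, its components are finite dimensional, and $\eu$ acts on $M_d$ by $d\tau-c(\lambda)$. Let $M_N$ be its lowest nonzero component. It is killed by $\n^+$, so each $E(\mu)\subset M_N$ satisfies $N\tau-c(\lambda)=-c(\mu)$. The module induced from $M_N$ maps to $M$. The kernel and the cokernel of this map have the properties just listed for $M$, and they start in degrees greater than $N$. Iterating, we get the claim.

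{\it Step 3}. We have $C=\bigoplus_\tau C^\tau$ and $C_0=0$. A pair $(N,\mu)$ with $N\geqslant1$ satisfies the condition of Step 2 for exactly one $\tau$. So $\ch C^{t_0}$ consists of those terms of (\ref{eq:total}) that satisfy (\ref{eq:link}).
\end{proof}

\subsection{Comparison of the coefficients}
\begin{Lem}\label{Lem:MN}
If $\lambda,\mu\in\Par_\ell(n)$ are distinct, then $j^1_N(\lambda,\mu)=j^2_N(\lambda,\mu)$ for all $N\geqslant1$.
\end{Lem}
\begin{proof}
Since $s_a\geqslant n$, polynomial characters of $K$ of degree at most $n$ are the same as symmetric functions of that degree in $\ell$ sets of variables. Write $p_r^{(a)}$ for the power sums and $\Sch_\lambda=[E^1(\lambda)]$ for the products of Schur functions. Consider the derivation
$$\mathcal{D}=\sum_{rk=N}\sum_ap_r^{(a+k)}\,r\frac{\partial}{\partial p_r^{(a)}}.$$
We will show that both numbers equal the coefficient of $\Sch_\mu$ in $\mathcal{D}\Sch_\lambda$.

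{\it Step 1}. On the Cherednik side, $\psi_N(w)$ is the trace of $w^N$ on $\h^*$. Say that a cycle of $w\in W$ has type $(r,\zeta)$ if it has length $r$ and $w^r$ multiplies the corresponding $y_i$ by $\zeta$. Such a cycle contributes $r\zeta^{-N/r}$ to $\psi_N(w)$ if $r$ divides $N$, and $0$ otherwise. This contribution is also the eigenvalue of $\mathcal{D}$ on $p_{r,\zeta}=\sum_a\zeta^ap_r^{(a)}$. So the product $p_w$ of the $p_{r,\zeta}$ over the cycles of $w$ satisfies $\mathcal{D}p_w=\psi_N(w)p_w$.

The value of $p_w$ at $g\in K$ is the trace of $gw$ on $V^{\otimes n}$. Write $\varphi_\lambda$ for the character of $E^2(\lambda)$. By (\ref{eq:SW}), $p_w=\sum_\mu\varphi_\mu(w^{-1})\Sch_\mu$, and so $\Sch_\lambda=|W|^{-1}\sum_w\varphi_\lambda(w)p_w$. Applying $\mathcal{D}$ we get $\mathcal{D}\Sch_\lambda=\sum_\mu j^2_N(\lambda,\mu)\Sch_\mu$.

{\it Step 2}. On the affine side, the degree $k$ part of $\n^-$ is $\bigoplus_aV_{a+k}\otimes V_a^*$. So
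$$\psi_N=\sum_{rk=N}\sum_ap_r^{(a+k)}\bar p_r^{(a)},$$
where $\bar p_r^{(a)}$ is the power sum of the inverse variables. For $\alpha\in\Z^m$, let $\Sch(\alpha)$ be the ratio of alternants from the Weyl character formula for $K$. It is skew-symmetric in each block of $\alpha$, and $\Sch(\alpha_\nu)=[E^1(\nu)]$ for $\nu\in\Lambda$, see (\ref{eq:alpha}). Note that $\nu$ is a multipartition if and only if all entries of $\alpha_\nu$ are positive. We have
$$p_r^{(b)}\bar p_r^{(a)}\Sch_\lambda=\sum_{i,j}\Sch(\alpha_\lambda+r\epsilon_i-r\epsilon_j),$$
where $i$ runs through the $b$th block, $j$ runs through the $a$th block, and the $\epsilon_i$ form the standard basis of $\Z^m$.

By the Murnaghan-Nakayama rule, \cite[Chapter I]{M}, the sum of the $\Sch(\alpha_\lambda-r\epsilon_j)$ over those $j$ in the $a$th block with $(\alpha_\lambda)_j>r$ equals $r\,\partial\Sch_\lambda/\partial p_r^{(a)}$. So the terms with these $j$ add up to $p_r^{(b)}\,r\,\partial\Sch_\lambda/\partial p_r^{(a)}$. In any other term, either $i=j$ and the term is $\Sch_\lambda$, or $i\neq j$ and the $j$th entry of the argument is not positive. Neither kind contributes to $\Sch_\mu$. Hence $j^1_N(\lambda,\mu)$ is the coefficient of $\Sch_\mu$ in $\mathcal{D}\Sch_\lambda$.
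\end{proof}

\section{Proof of Theorem \ref{Thm:main}}\label{S_proof}
\subsection{Exactness}
We take the derived functors $\RD^j\Phi$ in the category of all smooth $\q$-modules over $\C$. For a rational $K$-module $E$, the coinduced module $\bigoplus_d\Hom(U(\n^+)_{-d},E)$ represents the exact functor $\Hom_K(\bullet,E)$ on this category. So coinduced modules are injective, and every smooth module embeds into one. We call $M$ {\it acyclic} if $\RD^j\Phi(M)=0$ for all $j>0$.

\begin{Prop}\label{Prop:exact}
Every object of $\OCat^1$ is acyclic, and $\iota:\Delta^2(\lambda)\rightarrow\Phi(\Delta^1(\lambda))$ is an isomorphism for all $\lambda\in\Par_\ell(n)$.
\end{Prop}
\begin{proof}
We argue by induction on $c(\lambda)$. Let $\OCat^1_<$ be the Serre subcategory of $\OCat^1$ generated by the $L^1(\mu)$ with $c(\mu)<c(\lambda)$, and assume that its objects are acyclic. We will show that $L^1(\lambda)$ is acyclic and that $\iota$ is an isomorphism for $\lambda$.

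Let $R$ be the localization of $\C[t]$ at $t_0$, with the $u_a$ as in Section \ref{S_sum}, and put $\hbar=t-t_0$. By Proposition \ref{Prop:sum}, on each side we have an exact sequence
\begin{equation}\label{eq:Q}
0\rightarrow\Delta_R(\lambda)\xrightarrow{\beta}\nabla_R(\lambda)\rightarrow Q(\lambda)\rightarrow0.
\end{equation}

{\it Step 1}. We claim that $\iota:\Delta^2_R(\lambda)\rightarrow\Phi(\Delta^1_R(\lambda))$ is an isomorphism. By Lemma \ref{Lem:std}(1) and the left exactness of $\Phi$, we have inclusions
$$\Delta^2_R(\lambda)\subset\Phi(\Delta^1_R(\lambda))\subset\nabla^2_R(\lambda).$$
So in each degree $\iota$ is a map of free $R$-modules of the same finite rank. It is injective modulo $\hbar$, because its composition with the natural map $\Phi(\Delta^1_R(\lambda))/\hbar\rightarrow\Phi(\Delta^1(\lambda))$ is injective by Lemma \ref{Lem:std}(2). The claim follows.

{\it Step 2}. We claim that $Q=Q^1(\lambda)$ is acyclic and that $\ch\Phi(Q)=\ch Q^2(\lambda)$. The modules $\hbar^kQ/\hbar^{k+1}Q$ are quotients of $\nabla^1(\lambda)$ that vanish in degree $0$. So they lie in $\OCat^1_<$. A nonzero one is nonzero in one of the finitely many degrees $N$ allowed by (\ref{eq:link}) with $\mu\in\Par_\ell(n)$. Since the components of $Q$ are finite dimensional, we get $\hbar^kQ=0$ for $k\gg0$. Thus $Q$ has a finite filtration by graded objects of $\OCat^1_<$, and so it is acyclic.

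The Grothendieck group of graded objects of $\OCat^1_<$ has a basis consisting of the shifts of the $\nabla^1(\mu)$, where $\mu\in\Par_\ell(n)$ and $c(\mu)<c(\lambda)$. The coefficients of the class of $Q$ in this basis are determined by $\ch Q$, so they are given by Proposition \ref{Prop:sum}. The functor $\Phi$ is exact on $\OCat^1_<$ and sends $\nabla^1(\mu)$ to $\nabla^2(\mu)$. Therefore
$$\ch\Phi(Q)=\sum j^1_N(\lambda,\mu)\,q^N\ch\nabla^2(\mu),$$
where the sum is over $N\geqslant1$ and $\mu\in\Par_\ell(n)$ satisfying (\ref{eq:link}). Here $\mu\neq\lambda$, since $t_0\neq0$. By Lemma \ref{Lem:MN} and Proposition \ref{Prop:sum}, this sum is $\ch Q^2(\lambda)$.

{\it Step 3}. Apply $\Phi$ to (\ref{eq:Q}). The module $\nabla^1_R(\lambda)$ is coinduced, hence acyclic. Using Step 1 we get an exact sequence
$$0\rightarrow Q^2(\lambda)\rightarrow\Phi(Q)\rightarrow\RD^1\Phi(\Delta^1_R(\lambda))\rightarrow0$$
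and isomorphisms $\RD^j\Phi(Q)\cong\RD^{j+1}\Phi(\Delta^1_R(\lambda))$ for $j\geqslant1$. So Step 2 shows that $\Delta^1_R(\lambda)$ is acyclic. Now the sequence
$$0\rightarrow\Delta^1_R(\lambda)\xrightarrow{\hbar}\Delta^1_R(\lambda)\rightarrow\Delta^1(\lambda)\rightarrow0$$
shows that $\Delta^1(\lambda)$ is acyclic and that $\Phi(\Delta^1(\lambda))=\Delta^2_R(\lambda)/\hbar=\Delta^2(\lambda)$. Finally, the kernel of $\Delta^1(\lambda)\twoheadrightarrow L^1(\lambda)$ lies in $\OCat^1_<$, so $L^1(\lambda)$ is acyclic.
\end{proof}

\subsection{The undeformed case}\label{SS_undeformed}
\begin{proof}[Proof of Theorem \ref{Thm:main} for $R=\C$]
By Proposition \ref{Prop:exact} and Lemma \ref{Lem:std}, the functor $\Phi$ is exact on $\OCat^1$ and sends $\beta^1:\Delta^1(\lambda)\rightarrow\nabla^1(\lambda)$ to $\beta^2:\Delta^2(\lambda)\rightarrow\nabla^2(\lambda)$. In particular, $\Phi(L^1(\lambda))=L^2(\lambda)$, and $\Phi$ takes values in $\OCat^2$.

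In a highest weight category, $\Ext^j(\Delta(\lambda),\nabla(\mu))$ vanishes unless $j=0$ and $\lambda=\mu$, in which case it is spanned by $\beta$. So $\Phi$ is bijective on these spaces. The standard objects generate the bounded derived category, and so do the costandard objects. It follows that $\Phi:D^b(\OCat^1)\rightarrow D^b(\OCat^2)$ is fully faithful and essentially surjective. As $\Phi$ is exact and kills no nonzero object, it restricts to an equivalence $\OCat^1\xrightarrow{\sim}\OCat^2$.
\end{proof}

\subsection{The deformed case}
\begin{proof}[Proof of Theorem \ref{Thm:main} in general]
{\it Step 1}. We show that $\Phi$ is exact on $\OCat^1_R$. Every $M\in\OCat^1_R$ is a quotient of a standardly filtered module, on which $\eu/t$ is triangular with eigenvalues in $R$. Grouping the eigenvalues by their residues modulo $\m$, we get a functorial grading $M=\bigoplus_{d\in\C}M_d$ by finitely generated $R$-modules, with $M_{d-j}=0$ for $j\gg0$. The space $\Phi(M)_d$ is cut out by linear equations in the finite sum $\bigoplus_j\Hom(\T_j,M_{d-j})$. So it is finitely generated over $R$ and equals $\varprojlim_k\Phi(M/\m^kM)_d$.

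Let $M\twoheadrightarrow M'$ be an epimorphism. The kernel of $M/\m^kM\rightarrow M'/\m^kM'$ has a finite filtration by objects of $\OCat^1$, so it is acyclic. Hence $\Phi(M/\m^kM)_d\rightarrow\Phi(M'/\m^kM')_d$ is a surjection of finite dimensional spaces. An inverse limit of such maps is surjective, which proves the exactness.

{\it Step 2}. Being exact and $R$-linear, $\Phi$ commutes with tensoring by finitely generated $R$-modules. So it commutes with reduction modulo $\m$ and preserves $R$-flatness. By Nakayama's lemma, applied in each degree, $\iota:\Delta^2_R(\lambda)\rightarrow\Phi(\Delta^1_R(\lambda))$ is an isomorphism. It follows that $\Phi$ takes values in $\OCat^2_R$.

Let $P_R(\lambda)$ denote the indecomposable projectives. The object $\Phi(P^1_R(\lambda))$ is flat over $R$, and its reduction is $P^2(\lambda)$ by the undeformed case. Lifting this isomorphism to a map from $P^2_R(\lambda)$ and using Nakayama's lemma again, we get $\Phi(P^1_R(\lambda))\cong P^2_R(\lambda)$. The $\Hom$'s between projectives are free $R$-modules of finite rank, and they commute with reduction. So $\Phi$ is bijective on them, since it is bijective modulo $\m$. An exact functor that restricts to an equivalence between the categories of projectives is an equivalence.
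\end{proof}

\subsection{Quotient functors}
For $\mathcal{E}\subset\Par_\ell(n)$ and $i=1,2$, let $\bar\pi^i:\OCat^i_R\twoheadrightarrow\Cat^i_R$ be the quotient functor defined by the projectives $P^i_R(\lambda)$, $\lambda\in\mathcal{E}$. Since $\Phi$ matches these projectives, it induces an equivalence $\bar\Phi:\Cat^1_R\xrightarrow{\sim}\Cat^2_R$ with $\bar\pi^2\Phi\cong\bar\Phi\bar\pi^1$.

The main theorem of \cite{L} is stated for an identification of $\Cat^1_R$ with $\Cat^2_R$ that is fixed in advance by means of Hecke algebras. There $R$ is a generic deformation, $\mathcal{E}$ consists of the labels of the simples in $\OCat^2$ whose support in $\h$ has codimension at most $1$, and the identification matches the labels of standard objects over the fraction field. The following corollary covers every such identification, and so gives that statement as well.

\begin{Cor}
Let $R$ be a formal deformation such that $\OCat^2_R$ becomes split semisimple over $F=\operatorname{Frac}(R)$. Suppose that $\mathcal{E}$ contains every $\lambda$ for which the support of $L^2(\lambda)$ has codimension at most $1$. Let $\Theta:\Cat^1_R\xrightarrow{\sim}\Cat^2_R$ be an $R$-linear equivalence such that $\Theta\bar\pi^1\Delta^1_R(\lambda)$ and $\bar\pi^2\Delta^2_R(\lambda)$ are isomorphic over $F$ for all $\lambda$. Then there is an equivalence $\Phi':\OCat^1_R\xrightarrow{\sim}\OCat^2_R$ with $\Phi'(\Delta^1_R(\lambda))\cong\Delta^2_R(\lambda)$ and $\bar\pi^2\Phi'\cong\Theta\bar\pi^1$.
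\end{Cor}
\begin{proof}
By Theorem \ref{Thm:main}, this is a question about $\OCat^2_R$ alone. We use two general results of Rouquier on highest weight categories over $R$ that are split semisimple over $F$. A quotient functor is called {\it $1$-faithful} if it is bijective on $\Hom$ and $\Ext^1$ between standardly filtered objects.
\begin{itemize}
\item[(a)] If the specialization of a quotient functor at $\m$ is fully faithful on standardly filtered objects, then the functor is $1$-faithful, \cite[Proposition 4.42]{R}.
\item[(b)] Suppose that two $1$-faithful quotient functors with the same target induce the same order on the simple objects of the target over $F$. Then they are intertwined by an equivalence of highest weight categories, \cite[Theorem 4.49]{R}.
\end{itemize}

The hypothesis of (a) for $\bar\pi^2$ is checked as in \cite[Proposition 5.9]{GGOR} and \cite{L}. Let $M\in\OCat^2$ be standardly filtered and let $L=L^2(\lambda)$ with $\lambda\notin\mathcal{E}$. It suffices to show that $\Hom(L,M)=\Ext^1(L,M)=0$. The first space vanishes because $M$ is free over $\C[x]$. Let $M'$ be an extension of $L$ by $M$, and let $U\subset\h$ be the complement of the support of $L$. The algebra $H$ localizes over $\h/W$, so restriction to $U$ is a map of $H$-modules $M'\rightarrow H^0(U,M')=H^0(U,M)$. The target equals $M$, since $\h\setminus U$ has codimension at least $2$. So the extension splits.

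Now apply (b) to the two quotient functors $\bar\pi^2$ and $\Theta\bar\Phi^{-1}\bar\pi^2$ on $\OCat^2_R$. We get an autoequivalence $\Psi$ that preserves each standard object and satisfies $\bar\pi^2\Psi\cong\Theta\bar\Phi^{-1}\bar\pi^2$. Take $\Phi'=\Psi\Phi$.
\end{proof}

\end{document}
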